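# Correlated Sampling on the Hypersimplex with Stretch Three, in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit correlated sampler with stretch 3 on the hypersimplex and stretch 5 on its at-most-$k$ version. The best previous bounds were 6 and 12. The sampler has exact marginals and runs in expected time linear in the number of nonzero coordinates. We also prove that no dimension-free stretch below 3 is possible for the at-most-$k$ version, where the previous lower bound was 2. As the inputs move away from integral points, our two stretch bounds tend to 2 and 3, and both limits are optimal.

## 1. Introduction

We identify sets with their indicator vectors and write $\|\cdot\|$ for the $\ell_1$ norm. Let
$$\Delta^{=}_{n,k}=\{x\in[0,1]^n:\|x\|=k\},\qquad \Delta^{\le}_{n,k}=\{x\in[0,1]^n:\|x\|\le k\}.$$
A *correlated sampler with stretch $\alpha$* on either polytope is a random map $A$ from the polytope to subsets of $[n]$ such that, for all $x,y$,
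$$|A(x)|\in\{\lfloor\|x\|\rfloor,\lceil\|x\|\rceil\},\qquad \mathbb E A(x)=x,\qquad \mathbb E\|A(x)-A(y)\|\le\alpha\|x-y\|.$$

### Previous results

On $\Delta^=_{n,1}$, stretch 2 is achievable [KT, BNS] and is optimal as $n\to\infty$ [AS, BGH+].

For general $k$, Chen et al. [CDK+] obtained stretch $O(\log n)$. Naor, Raju, Shetty, Srinivasan, Valieva and Wajc [NRS+] obtained $O(\log k)$, with sampling time $O(\mathrm{nnz}(x)\log^*n)$. They also obtained stretch 3 on $\Delta^\le_{n,1}$.

Anari, Haqi and Ma [AHM] showed that sequential sampling from the maximum-entropy distribution has stretch 6 on $\Delta^=_{n,k}$ and 12 on $\Delta^\le_{n,k}$, assuming a spectral conjecture. Cesari and Colomboni [CC] first obtained the unconditional bounds 16 and 32, and then proved the conjecture. To our knowledge, 6 and 12 are the best previous bounds.

### New results

**Theorem 1.** For all $n$ and $k$ there is a correlated sampler on $\Delta^\le_{n,k}$ with
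$$\mathbb E\|A(x)-A(y)\|\le 3\|x-y\|+2\big|\|x\|-\|y\|\big|.$$
In particular, it has stretch **3** on $\Delta^=_{n,k}$ and stretch **5** on $\Delta^\le_{n,k}$. Its expected sampling time is $O(1+\mathrm{nnz}(x))$.

As in [NRS+], time is measured with unit-cost real arithmetic and unit-cost access to the shared random numbers.

Let $h(x)=\sum_i\min(x_i,1-x_i)$ be the distance from $x$ to $\{0,1\}^n$.

**Theorem 2.** Suppose $h(x),h(y)\ge H>0$, and put $\eta=1/H+12(2/e)^H$. The same sampler satisfies
$$\mathbb E\|A(x)-A(y)\|\le (2+\eta)\|x-y\|+(1+\eta)\big|\|x\|-\|y\|\big|.$$

**Theorem 3.** Let $k\ge1$ and $n\ge4k$.

* (a) Every correlated sampler on $\Delta^=_{n,k}$ has stretch at least $2-(k+1)/n$.
* (b) Every correlated sampler on $\Delta^\le_{n,k}$ has stretch at least $3-7/\sqrt{\lfloor n/(2k)\rfloor}$. This holds even if the cardinality requirement is relaxed to $|A(x)|\le k$.

Both bounds hold already on inputs with $h(x)\ge k-1$.

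Thus the limiting stretches 2 and 3 in Theorem 2 are optimal, and so is the stretch 3 of [NRS+] for $\Delta^\le_{n,1}$. The known ranges for the best dimension-free constants become:

| Polytope | Previously | This paper |
|---|---|---|
| $\Delta^=_{n,k}$ | $[2,6]$ | $[2,3]$ |
| $\Delta^\le_{n,k}$ | $[2,12]$ | $[3,5]$ |

We do not close the remaining gaps. We also do not claim the submodular dominance or dynamic update bounds of [NRS+] for our sampler.

### Approach and credit

We round the coordinates independently to $\{0,\frac12,1\}$, force one random coordinate to $\frac12$, and take the $k$ largest, breaking ties at random. The resulting set $B(x)$ is stable, and its bias comes only from a rare event. We then construct a random point $T(x)$ of the polytope with exactly the opposite bias. The sampler tosses a fair coin and either returns $B(x)$ or restarts from $T(x)$.

Several ingredients are classical:

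* exponential clocks [BNS];
* ranking by permanent random numbers [O];
* size-biasing a sample by one forced draw [M];
* splitting a vector of inclusion probabilities into a mixture [DT].

Infinitesimal analysis of stretch appears in [CDK+, NRS+, AHM]. The only non-elementary result we use is the following.

**Poisson comparison** (Hoeffding [H, Theorem 4]). *If $Z$ is a sum of independent Bernoulli variables with mean $m$, and $c$ is an integer with $0\le c\le m-1$, then $\Pr[Z\le c]\le\Pr[\mathrm{Poi}(m)\le c]$.*

Hoeffding compares $Z$ with the binomial having the same mean and number of trials. Padding with zero variables and taking a limit gives the form above.

## 2. The sampler on $\Delta^=_{n,k}$

If $x$ is integral, put $B(x)=T(x)=x$. Otherwise let $P=\{i:x_i\le\frac12\}$ be the *small* items and $Q=[n]\setminus P$ the *large* items. Put
$$r_i=2\min(x_i,1-x_i),\qquad r(S)=\sum_{i\in S}r_i,\qquad d=k-|Q|,\qquad h=h(x).$$
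We have $r(P)+r(Q)=2h$, and $\|x\|=k$ gives $r(P)-r(Q)=2d$. Hence
$$r(P)=h+d,\qquad r(Q)=h-d,\qquad |d|\le h. \tag{1}$$
We write $r_S$ for the vector equal to $r$ on $S$ and zero elsewhere, and $S+i$ for $S\cup\{i\}$.

One round uses independent variables $V_i,U_i\sim\mathrm{Unif}(0,1)$ and $\xi_i\sim\mathrm{Exp}(1)$, shared by all inputs. The *clock* of item $i$ is $\xi_i/r_i$, which is infinite if $r_i=0$. The *pivot* $J$ is the item with the earliest clock. Ties are broken by index. Put
$$O=\{i:V_i\le r_i\},\qquad N=|O\cap P|,\qquad Y=|O\cap Q|,\qquad R=N+Y.$$

**The set $B(x)$.** Given a set $S$, called the *pool*, list the items in this order:

1. $Q\setminus S$, by decreasing clock;
2. $S$, by increasing $U_i$;
3. $P\setminus S$, by increasing clock.

Let $F(S)$ consist of the first $k$ items. Define
$$B(x)=F(W),\qquad W=O+J.$$

**The point $T(x)$.** Suppose $d\ge0$, and define the *deficit* $D=(d-N)^+$. Let $S_0=O\cap P$, and obtain $S_{t+1}$ from $S_t$ by adding the item of $P\setminus S_t$ with the earliest clock. Put
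$$\nu(S)=\frac{r_{P\setminus S}}{r(P\setminus S)},\qquad \Phi=\sum_{t=0}^{D-1}\nu(S_t),\qquad g=\mathbf 1_{O\cap P}+r_Q,$$
and
$$T(x)=x-\frac{(h-D)\Phi-Dg}{2h}. \tag{2}$$
Thus $T(x)=x$ when $D=0$. The denominators in $\Phi$ are positive, since (1) gives
$$r(P\setminus S)\ge h+1\qquad\text{for } S\subseteq P,\ |S|<d. \tag{3}$$
If $d<0$, define $T(x)=\mathbf 1-T(\mathbf 1-x)$, using $n-k$ in place of $k$.

**The sampler.** Let $(B_t,T_t)_{t\ge0}$ be independent copies of the random maps $(B,T)$. Independently, draw $G$ with $\Pr[G=t]=2^{-t-1}$ for $t\ge0$. Set
$$x^{0}=x,\qquad x^{t+1}=T_t(x^{t}),\qquad A(x)=B_G(x^{G}).$$

**Symmetry.** An item with $x_i=\frac12$ always lies in $O$. Declaring it large instead of small changes neither $B$ nor $T$. Indeed, for $d\ge1$ this lowers both $d$ and $N$ by one and leaves $D,\Phi,g$ unchanged, and the other case is the mirror image.

Consequently, replacing $(x,k,U)$ by $(\mathbf 1-x,n-k,\mathbf 1-U)$ almost surely complements both $B$ and $T$. When analysing one round at a point, **we may therefore assume $d\ge0$**.

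## 3. Feasibility and marginals

**Lemma 4.** $T(x)\in\Delta^=_{n,k}$. Both $B$ and $T$ preserve every coordinate equal to 0 or 1.

*Proof.* We may assume $D\ge1$. Then $\|\Phi\|=D$ and $\|g\|=N+r(Q)=h-D$, so (2) preserves the sum of the coordinates.

The vector $\Phi$ is supported on $P$. By (3), $\Phi_i\le Dr_i/(h+1)\le 2x_i$, so coordinate $i$ decreases by at most $x_i$. It increases by at most $g_i/2\le1-x_i$.

If $r_i=0$, then $\Phi_i=g_i=0$. In the list defining $B$, the items with $x_i=1$ come first and number at most $k$. Those with $x_i=0$ come last and number at most $n-k$. ∎

**Lemma 5.** $\mathbb EB(x)+\mathbb ET(x)=2x$.

*Proof.* Since $\Pr[J=j]=r_j/(2h)$,
$$\Pr[W=S]=\sum_{j\in S}\frac{r_j}{2h}\Pr[O\setminus\{j\}=S\setminus\{j\}]=\frac{|S|}{2h}\Pr[O=S]. \tag{4}$$
By memorylessness, conditioning on $J$ does not change the law of the order of the other clocks. Hence $2h\,\mathbb EB(x)=\mathbb E[R\,F(O)]$.

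In $F(O)$, exactly $d+Y$ places remain after $Q\setminus O$.

* If $D=0$, they go to a uniformly random subset of $O$.
* If $D\ge1$, then $R=d+Y-D$. All of $O$ is selected, together with $S_D\setminus S_0$. The item added to $S_t$ has conditional law $\nu(S_t)$, so $S_D\setminus S_0$ and $\Phi$ have the same mean given $O$.

Combining the cases,
$$2h\,\mathbb EB(x)=\mathbb E\big[R\mathbf 1_{Q\setminus O}+(d+Y)\mathbf 1_O\big]+\mathbb E\big[R\Phi-D\mathbf 1_O\big].$$

For $i\in P$, coordinate $i$ of the first expectation is $r_i(d+r(Q))=2hx_i$. For $i\in Q$, it is
$$\mathbb E[R-\mathbf 1\{i\in O\}(N-d)]=2h-r_ih=2hx_i.$$
In the second expectation, $N,D,\Phi$ are independent of $O\cap Q$. Averaging over $O\cap Q$ turns it into $\mathbb E[(h-D)\Phi-Dg]=2h(x-\mathbb ET(x))$. ∎

Two quantities measure how rare a deficit is:
$$\beta=\mathbb ED,\qquad p_a=\Pr\big[|(O\cap P)\setminus\{a\}|<d\big]\quad(a\in P).$$
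For an integer $z$ we have $\mathbf 1\{z\ge1\}\le z^+\le2^{z-1}$. For a sum $Z$ of independent Bernoulli variables we have $\mathbb E2^{-Z}\le e^{-\mathbb EZ/2}$. Using $d\le h$, we obtain
$$\beta\le2^{d-1}e^{-(h+d)/2}\le\tfrac12(2/e)^h,\qquad p_a\le2^{d-1}e^{-(h+d-1)/2}\le(2/e)^h. \tag{5}$$

## 4. The one-round inequality

**Proposition 6.** For all $x,y\in\Delta^=_{n,k}$,
$$\mathbb E\|B(x)-B(y)\|+3\,\mathbb E\|T(x)-T(y)\|\le6\|x-y\|.$$

### 4.1 Reduction to rates

Both maps are almost surely continuous at each fixed point $x$. To see this, first let $x$ be nonintegral. Almost surely, $O$ and the order of the clocks that are finite at $x$ stay constant near $x$. Items with $r_i=0$ at $x$ stay at the ends of the list and do not enter $S_0,\dots,S_D$. The classification of coordinates equal to $\frac12$ is immaterial. If $x$ is integral, then sufficiently close to $x$ we have $d=0$ and $O=\emptyset$, so $B=Q$ and $T$ is the identity.

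By bounded convergence, $\mathbb E\|B(x)-B(y)\|$ and $\mathbb E\|T(x)-T(y)\|$ are continuous pseudometrics. To bound a nonnegative combination of them, it therefore suffices to bound its local Lipschitz constant along the segment from $x$ to $y$, outside a finite set of points.

Delete the coordinates that are identically 0 or 1 on the segment, adjusting $k$. At all but finitely many points of the segment, every $r_i$ is positive and no moving coordinate equals $\frac12$. Fix such a point, again called $x$, and assume $d\ge0$.

To move one coordinate at a time, extend $B$ and $T$ to nearby points off the hyperplane $\|x\|=k$. Keep $P,Q,k,d$ fixed, and interpret $h$ in (2) as $d+r(Q)$.

Call the pair consisting of $O$ and the clock order the *state*. When $r_a$ increases by $\varepsilon$, the state can change through two kinds of event: $a$ joins $O$, or the clock of $a$ overtakes another clock. Each has probability $O(\varepsilon)$, with a leading coefficient continuous in $r$. Two or more events have probability $O(\varepsilon^2)$.

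All *rates* below are per unit change of $x_a$, that is, twice the rates per unit change of $r_a$. Define:

* $b_a$, the rate of swaps in $B$, where a swap replaces one selected item by another;
* $\ell_a$, the rate of jumps of $T$, each weighted by its norm.

For a fixed state, $\partial T/\partial x_a$ is a probability vector. This is clear if $D=0$. If $D\ge1$, differentiating (2) gives
$$\frac{\partial T}{\partial x_a}=\Big(1-\frac Dh\Big)\mathbf e_a+\frac D{h^2}(\Phi+g)\qquad(a\in Q),$$
$$\frac{\partial T}{\partial x_a}=\mathbf e_a-\frac{h-D}{h}\sum_{t<D:\ a\notin S_t}\frac{\mathbf e_a-\nu(S_t)}{r(P\setminus S_t)}\qquad(a\in P).$$
Both vectors have sum one. They are nonnegative by $D\le h$ and (3).

Moving the coordinates one at a time, and using continuity of the rates, we obtain
$$\begin{aligned}
\mathbb E\|B(x+u)-B(x)\|&\le\sum_a2b_a|u_a|+o(\|u\|),\\
\mathbb E\|T(x+u)-T(x)\|&\le\sum_a(1+\ell_a)|u_a|+o(\|u\|).
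\end{aligned} \tag{6}$$
Proposition 6 thus reduces to proving
$$b_a+\tfrac32\ell_a\le\tfrac32\qquad\text{for every }a. \tag{7}$$

We need one estimate for clocks. Let $S\subseteq P$, $a\in P\setminus S$ and $1\le t\le d-|S|$. If $\tau$ is the $t$-th earliest clock in $P\setminus(S+a)$, then
$$\mathbb E[\tau e^{-r_a\tau}]\le\frac t{h+1}. \tag{8}$$
Indeed, the left side equals $\mathbb E[\tau\,\mathbf 1\{\xi_a/r_a>\tau\}]$, which is at most the mean of the $t$-th earliest clock in $P\setminus S$. That clock is a sum of $t$ exponential waiting times, each of conditional rate at least $h+1$ by (3).

### 4.2 The rate of $B$

Put
$$\theta_P=\mathbb E\Big[\frac{d+Y}{R+1}\mathbf 1\{N\ge d\}\Big],\qquad \theta_Q=\mathbb E\frac{(N-d)^+}{R+1},\qquad \Gamma=r(P)\theta_P+r(Q)\theta_Q.$$

**Lemma 7.**
$$b_a\le1+\frac{\Gamma}{2h^2}+\frac\beta h\quad(a\in Q),\qquad\quad b_a\le1+\frac{\Gamma}{2h^2}-\frac{r_a\theta_P}{h}+\frac{(h-1)\beta}{h(h+1)}\quad(a\in P).$$

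*Proof.* Call an item *flipped* if it is small and selected, or large and not selected. Adding $i$ to a pool $S$ moves only $i$ in the list: forward if $i$ is small, backward if it is large. So $F(S+i)\ne F(S)$ exactly when $i$ is flipped in $F(S+i)$ but not in $F(S)$. In that case the two sets differ by one swap.

Let $O'=O\setminus\{a\}$ and $R'=|O'|$. Let $\varphi$ be the probability, given $O'$, that $a$ is flipped in $F(O'+a)$. Then
$$\varphi=\min\Big\{1,\frac{d+Y}{R'+1}\Big\}\quad(a\in P),\qquad \varphi=\frac{(N-d)^+}{R'+1}\quad(a\in Q).$$
There are three events to consider as $r_a$ increases.

*(i) Item $a$ joins $O$.* This has rate 2 and matters only if $J\ne a$. As in (4),
$$\Pr[J\neq a,\ O'+J=S]=\frac{|S|}{2h}\Pr[O'=S].$$
The contribution to $b_a$ is therefore at most $\mathbb E[R'\varphi]/h$.

*(ii) Item $a$ overtakes the pivot $j$.* Differentiating $r_j/r([n])$ shows that this has rate $r_j/(2h^2)$, independently of $O$ and $U$. We change the pool in two steps,
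$$O+j\ \longrightarrow\ O\ \longrightarrow\ O+a,$$
keeping the old clock order. This gives the correct final set, because the clock of $a$ is irrelevant once $a$ is in the pool.

The first step causes a swap only if $j\notin O$ and $j$ is flipped in $F(O+j)$. For large $j$, this has probability at most $\theta_Q$. For small $j$, a swap also requires $N\ge d$: otherwise $j$, having the earliest clock, is selected in $F(O)$ as well. So the probability is at most $\theta_P$. Summing over $j$, the first steps contribute at most $\Gamma/(2h^2)$.

For the second step we charge the upper bound $\mathbf 1\{a\notin O\}\varphi$. Summing over $j$, these charges total at most $(1-r_a)\mathbb E\varphi/h$.

Together, (i) and (ii) are charged at most
$$\frac\Gamma{2h^2}+\frac{\mathbb E[(R'+1)\varphi]-r_a\mathbb E\varphi}{h}. \tag{9}$$
For large $a$, we have $\mathbb E[(R'+1)\varphi]=\mathbb E(N-d)^+=h+\beta$. For small $a$, we have $\mathbb E[(R'+1)\varphi]\le d+r(Q)=h$ and $\mathbb E\varphi\ge\theta_P$.

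*(iii) Item $a$ overtakes an item other than the pivot.* Since $d\ge0$, large items outside the pool are always selected. So this event matters only if $a\in P\setminus W$ and $D_W:=(d-|W\cap P|)^+\ge1$.

Condition on such values of $O$ and $J=j$. The pivot's clock $s$ has mean $1/(2h)$. The other clocks, minus $s$, are fresh exponentials. Let $\tau$ be the $D_W$-th earliest of these residual clocks in $P\setminus(W+a)$. A swap occurs when $r_a(s+\tau)$ passes $\xi_a$. By (8), its conditional rate is
$$2\,\mathbb E[(s+\tau)e^{-r_a\tau}]\le\frac1h+\frac{2D_W}{h+1}.$$

The term $1/h$ has already been paid for in (9). Multiplied by $\Pr[J=j]$, it equals $r_j/(2h^2)$. This is exactly what we charged to the second step of (ii) for this pair $(O,j)$, because here $a\notin O$ and $\varphi=1$. But that step causes no swap. In it, $a$ has the second earliest clock, and $D_W\ge1$ implies that $a$ is already selected in $F(O)$.

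By (4), the remaining term contributes at most
$$\frac{2\,\mathbb ED_W}{h+1}=\frac{\mathbb E[RD]}{h(h+1)}=\frac{\mathbb E[(h-D)D]}{h(h+1)}\le\frac{(h-1)\beta}{h(h+1)}.$$
Adding this to (9) for small $a$ proves the lemma. ∎

**Lemma 8.** We have $\Gamma\le h-2\beta$ and $\Gamma-2h\theta_P\le h-d$. If $d=0$, then also $\Gamma\le h^2$.

*Proof.* For fixed $N$, the quantity $d+Y$ increases with $Y$ and $1/(R+1)$ decreases with $Y$. So they are negatively correlated, and since $N$ and $Y$ are independent,
$$\mathbb E\frac{d+Y}{R+1}\le h\,\mathbb E\frac1{R+1}=h\int_0^1\mathbb Ez^R\,dz\le h\int_0^1e^{-2h(1-z)}dz\le\frac12.$$
When $N<d$, the ratio $(d+Y)/(R+1)$ is at least 1. Hence $\theta_P\le\frac12-\Pr[N<d]$. Moreover,
$$\theta_P+\theta_Q=\mathbb E\Big[\frac R{R+1}\mathbf 1\{N\ge d\}\Big]\le\min\{1,\mathbb ER/2\}=\min\{1,h\}.$$
By (1), $\Gamma=(h-d)(\theta_P+\theta_Q)+2d\,\theta_P$. All three claims follow, using $\beta\le d\Pr[N<d]$ and $d\le h$. ∎

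For small $a$, write $\Gamma-2hr_a\theta_P=(1-r_a)\Gamma+r_a(\Gamma-2h\theta_P)\le h-r_ad$. Lemmas 7 and 8 now give
$$b_a\le1+\frac1{2h}+\Big(1-\frac1h\Big)\frac\beta h\qquad(a\in Q), \tag{10}$$
$$b_a\le1+\frac1{2h}-\frac{r_ad}{2h^2}+\Big(1-\frac1h\Big)\frac\beta{h+1}\qquad(a\in P). \tag{11}$$

### 4.3 The jumps of $T$

**Lemma 9.** If $d=0$ or $a\in Q$, then $\ell_a=0$. Otherwise,
$$\ell_a\le2\Big(1-\frac1h\Big)p_a+\frac{3(h-2)}{h(h+1)}\,\beta\,\mathbf 1\{d\ge2\}.$$

*Proof.* If $d=0$, then $T$ is the identity. In general, (2) does not involve the random numbers of large items. So assume $d\ge1$ and $a\in P$.

Suppose $S,S'\subseteq P$ have size less than $d$ and differ by swapping $i$ and $j$. By (3),
$$\|\nu(S)-\nu(S')\|=\frac{2\max\{r_i,r_j\}}{\max\{r(P\setminus S),r(P\setminus S')\}}\le\frac2{h+1}. \tag{12}$$

*Item $a$ joins $O$.* This has rate 2. Let $D,\Phi,g,S_t$ refer to the state before the event, and use primes for the state after it. There is no jump unless $D\ge1$, which has probability $p_a$.

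In that case $D'=D-1$ and $g'=g+\mathbf e_a$. For $1\le t<D$, the sets $S'_{t-1}$ and $S_t$ are equal or differ by one swap. Therefore
$$\|\Phi-\Phi'\|\le1+\frac{2(D-1)}{h+1}.$$
By (2),
$$2h(T'-T)=(h-D)(\Phi-\Phi')-\Phi'-g+(D-1)\mathbf e_a.$$
Since $\|\Phi'\|=D-1$ and $\|g\|=h-D$,
$$2\|T'-T\|\le\frac{2(h-1)}h+\frac{2(h-D)(D-1)}{h(h+1)}. \tag{13}$$

*The clock order changes.* By (8), for each $1\le t<D$ the set $S_t$ undergoes a swap at rate at most $2t/(h+1)$. By (12), such a swap moves $T$ by at most $(h-D)/(h(h+1))$. Given $O$, the total contribution is at most
$$\frac{D(D-1)}{h+1}\cdot\frac{h-D}{h(h+1)}\le\frac{(h-D)(D-1)^+}{h(h+1)}. \tag{14}$$

The last term of (13) and the bound (14) vanish unless $D\ge2$. In that case $d\ge2$ and $h-D\le h-2$. Finally, $\mathbb E(D-1)^+\le\beta$ in both computations, because removing $a$ from $O$ raises the deficit by at most one. Taking expectations proves the lemma. ∎

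### 4.4 Proof of (7)

If $d=0$, then $\beta=\ell_a=0$ and $b_a\le1+\Gamma/(2h^2)\le\frac32$.

Now let $d\ge1$, so that $h\ge1$. For large $a$, we have $\ell_a=0$, and $\beta/h\le\frac12$ by (5). So (10) gives (7).

For small $a$, (11) and Lemma 9 give
$$b_a+\tfrac32\ell_a\le1+\frac1{2h}-\frac{r_ad}{2h^2}+\Big(1-\frac1h\Big)(3p_a+\kappa\beta),$$
where $\kappa=\frac12$ if $d=1$ and $\kappa=1$ if $d\ge2$. For $d\ge2$ we used
$$\frac1{h+1}+\frac{9(h-2)}{2(h^2-1)}\le1,$$
which is equivalent to $2h^2-11h+18\ge0$. This quadratic has negative discriminant.

If $h=1$, we are done. For $h>1$, we must show
$$3p_a+\kappa\beta\le\frac12+\frac{r_ad}{2h(h-1)}.$$

Let $q(m)=\Pr[\mathrm{Poi}(m)<d]$. Since $\beta=\sum_{c=0}^{d-1}\Pr[N\le c]$, the Poisson comparison gives
$$p_a\le q(h+d-r_a),\qquad \beta\le\mathbb E(d-\mathrm{Poi}(h+d))^+.$$
As $q'(m)=-e^{-m}m^{d-1}/(d-1)!$, the function $q$ is decreasing and convex for $m\ge d-1$. Hence
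$$p_a\le(1-r_a)\,q(h+d)+r_a\,q(h+d-1),$$
and it suffices to prove
$$3q(h+d)+\kappa\beta\le\frac12, \tag{I}$$
$$3q(h+d-1)+\kappa\beta\le\frac12+\frac d{2h(h-1)}. \tag{II}$$
By the arithmetic–geometric mean inequality, the right side of (II) is at least $\sqrt d/(h-\frac12)$. Recall that $h\ge d$.

**Case $d=1$.** Here $q(m)=e^{-m}$ and $\beta\le e^{-h-1}$. The left side of (I) is at most $3.5e^{-2}<0.48$. The left side of (II) is at most $3.2e^{-h}$, and
$$3.2\,(h-\tfrac12)e^{-h}\le3.2e^{-3/2}<1.$$

**Case $d=2$.** Here $q(m)=(m+1)e^{-m}$ and $\beta\le(h+4)e^{-h-2}$. The left side of (I) is at most $21e^{-4}<0.39$. The left side of (II) is at most $3.6(h+2)e^{-h-1}$. The function $(h-\frac12)(h+2)e^{-h-1}$ decreases for $h\ge2$, and $3.6\cdot6e^{-3}<1.08<\sqrt2$.

**Case $d=3$.** Both left sides are at most $3\cdot18.5e^{-5}+33e^{-6}<0.46$.

**Case $d\ge4$.** Bounding the Poisson probabilities by a geometric series of ratio $(d-1)/(2d-1)$ gives
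$$q(2d-1)\le u_d:=e^{-(2d-1)}\frac{(2d-1)^d}{d!}.$$
Moreover,
$$\frac{u_{d+1}}{u_d}=e^{-2}\,\frac{2d+1}{d+1}\Big(1+\frac2{2d-1}\Big)^d\le2e^{-6/7}<1.$$
Thus $q(2d-1)\le u_4<0.092$. By (5), $\beta\le\frac12(2/e)^4<0.147$. Both left sides are less than $0.43$.

This proves (7) and hence Proposition 6. ∎

## 5. Proofs of Theorems 1 and 2

### The hypersimplex

By Lemma 4, every $x^t$ lies in $\Delta^=_{n,k}$, and $|A(x)|=k$. By Lemma 5,
$$\mathbb EA(x)=\sum_{t\ge0}2^{-t-1}\big(2\,\mathbb Ex^t-\mathbb Ex^{t+1}\big)=x.$$
Put $\delta_t=\mathbb E\|x^t-y^t\|$. Applying Proposition 6 conditionally on $(x^t,y^t)$ gives
$$\rho(x,y):=\mathbb E\|A(x)-A(y)\|\le\sum_{t\ge0}2^{-t-1}(6\delta_t-3\delta_{t+1})=3\|x-y\|. \tag{15}$$

### Inputs far from integral

Suppose $h(x),h(y)\ge H$, and put $\varepsilon=(2/e)^H$. Since $h$ is concave, $h\ge H$ on the segment from $x$ to $y$. There, (5), (10), (11) and Lemma 9 give
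$$b_a\le1+\frac1{2H}+\frac\varepsilon2,\qquad \ell_a\le\frac52\varepsilon.$$
Integrating (6),
$$\mathbb E\|B(x)-B(y)\|\le\Big(2+\frac1H+\varepsilon\Big)\|x-y\|,\qquad \mathbb E\|T(x)-T(y)\|\le\Big(1+\frac52\varepsilon\Big)\|x-y\|.$$

Let $\mathcal E$ be the event that $T(x)=x$ and $T(y)=y$. By (5), $\Pr[\mathcal E]\ge1-\varepsilon$. Applying (15) outside $\mathcal E$,
$$\begin{aligned}
\mathbb E\rho(T(x),T(y))&\le\rho(x,y)+3\big(\mathbb E\|T(x)-T(y)\|-\Pr[\mathcal E]\,\|x-y\|\big)\\
&\le\rho(x,y)+\tfrac{21}2\varepsilon\|x-y\|.
\end{aligned}$$
Conditioning on whether $G=0$ gives
$$2\rho(x,y)=\mathbb E\|B(x)-B(y)\|+\mathbb E\rho(T(x),T(y)).$$
Therefore
$$\rho(x,y)\le(2+1/H+12\varepsilon)\|x-y\|. \tag{16}$$

### The at-most-$k$ polytope

We pad with dummy coordinates as in [AHM], and subtract their contribution as [NRS+] do for $k=1$.

For $x\in\Delta^\le_{n,k}$, put $z_j(x)=\min\{1,(j-\|x\|)^+\}$ for $j=1,\dots,k$. Then $\hat x=(x,z(x))$ lies in $\Delta^=_{n+k,k}$, and $h(\hat x)\ge h(x)$. We sample from $\hat x$ and delete the dummy items.

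The marginals are correct. At most one dummy coordinate is fractional, and none is when $\|x\|$ is an integer. By Lemma 4, the output has size $\lfloor\|x\|\rfloor$ or $\lceil\|x\|\rceil$.

Let $\sigma=\big|\|x\|-\|y\|\big|=\|z(x)-z(y)\|$. Since the marginals are exact, the dummy items contribute at least $\sigma$ to the expected distance. Stretch $\alpha$ for the pair $\hat x,\hat y$ therefore bounds the expected distance on the real items by
$$\alpha(\|x-y\|+\sigma)-\sigma.$$
With (15) and (16), this gives the inequalities of Theorems 1 and 2.

### Running time

Only fractional coordinates need processing. There are at most $\mathrm{nnz}(x)+1$ of them, and by Lemma 4 their number never grows.

The set $B(x)$ is found by linear-time selection. To compute $T(x)$, select and sort the $D$ earliest clocks in $P\setminus O$. Then
$$\Phi_i=r_i\sum_{t<D:\ i\notin S_t}\frac1{r(P\setminus S_t)}\qquad(i\in P)$$
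is obtained from prefix sums. Sorting costs $O(D^2)$, and $\mathbb ED^2\le h\beta=O(1)$ by (5). The expected number of rounds is 2. This completes the proofs of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

### Part (a)

This extends the standard leave-one-out argument for $k=1$ (compare [AS, BGH+]). For $b\in[n]$, let
$$x^{(b)}=\frac k{n-1}(\mathbf 1-\mathbf e_b),$$
so that $h(x^{(b)})=k$. Let $n_i$ be the number of $b$ with $i\in A(x^{(b)})$. Almost surely, $0\le n_i\le n-1$ and $\sum_in_i=kn$. Also,
$$\sum_{b<b'}\|A(x^{(b)})-A(x^{(b')})\|=\sum_in_i(n-n_i).$$

The right side is concave in $(n_i)$, so it is minimized at a vertex of the constraint polytope. At a vertex, $k$ coordinates equal $n-1$, one equals $k$, and the rest vanish. The sum is therefore at least $k(2n-k-1)$. The corresponding sum of input distances is $kn$, so the stretch is at least $2-(k+1)/n$. ∎

### Part (b)

The idea is that an item entering a full set must evict another item. A second-moment bound shows that items cannot enter mainly on the rare occasions when the set is not full.

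Let $m=\lfloor n/(2k)\rfloor\ge2$ and $M=km$. For $|I|\le M$, write $A_I=A(\mathbf 1_I/m)$. We use only sets with $|I|\ge M-2$, whose inputs have $h\ge k-1$. We may assume the stretch $\alpha$ is at most 3.

For $a\notin I$ we have $\mathbb E|A_{I+a}|-\mathbb E|A_I|=1/m$, so
$$\mathbb E\|A_I-A_{I+a}\|=\frac1m+2\,\mathbb E|A_I\setminus A_{I+a}|.$$
Hence
$$\mathbb E|A_I\setminus A_{I+a}|\le\frac{\alpha-1}{2m}\le\frac1m. \tag{17}$$

Independently of $A$, choose a uniform set $K$ of size $M-2$ and a uniform ordered pair $a,b$ of distinct items outside $K$. Let $f=f(A,K)$ be the fraction of items $i\notin K$ with $i\in A_{K+i}$. Then $\mathbb Ef=1/m$, and
$$\mathbb Ef^2\le\frac{\mathbb Ef}{n-M+2}+\Pr[a\in A_{K+a},\ b\in A_{K+b}].$$
The first term is at most $1/m^2$. The second is at most
$$\Pr[a,b\in A_{K+a+b}]+2\Pr[a\in A_{K+a}\setminus A_{K+a+b}].$$

Given $K+a+b$, the pair $a,b$ is uniform in that set. So the first probability is at most $\frac{k(k-1)}{M(M-1)}\le\frac1{m^2}$.

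Given $K+a$ and $b$, the item $a$ is uniform in $K+a$. So by (17) the second probability is at most $\frac1{(M-1)m}\le\frac2{m^2}$.

Altogether, $\mathbb Ef^2\le6/m^2$.

Since $|A_K|\le k$ and $\mathbb E|A_K|=k-2/m$, we have $\Pr[|A_K|<k]\le2/m$. Almost surely $a\notin A_K$. So if $|A_K|=k$ and $a\in A_{K+a}$, then $A_K\setminus A_{K+a}$ is nonempty. By (17) and Cauchy–Schwarz,
$$\frac{\alpha-1}{2m}\ \ge\ \mathbb Ef-\mathbb E\big[f\,\mathbf 1\{|A_K|<k\}\big]\ \ge\ \frac1m-\sqrt{\frac6{m^2}\cdot\frac2m}.$$
Thus $\alpha\ge3-2\sqrt{12/m}\ge3-7/\sqrt m$. ∎

## References

* [AHM] N. Anari, A. Haqi, E. Ma. On rounding on the hypersimplex. arXiv:2606.00996v2, 2026.
* [AS] O. Angel, Y. Spinka. Pairwise optimal coupling of multiple random variables. arXiv preprint, 2019.
* [BGH+] M. Bavarian, B. Ghazi, E. Haramaty, P. Kamath, R. Rivest, M. Sudan. Optimality of correlated sampling strategies. *Theory of Computing* 16, 2020.
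* [BNS] N. Buchbinder, J. Naor, R. Schwartz. Simplex partitioning via exponential clocks and the multiway-cut problem. *SIAM J. Comput.* 47, 2018.
* [CC] T. Cesari, R. Colomboni. Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990, 2026.
* [CDK+] S. Chen, D. Di Castro, Z. Karnin, L. Lewin-Eytan, J. Naor, R. Schwartz. Correlated rounding of multiple uniform matroids and multi-label classification. ICALP 2017.
* [DT] J.-C. Deville, Y. Tillé. Unequal probability sampling without replacement through a splitting method. *Biometrika* 85, 1998.
* [H] W. Hoeffding. On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 27, 1956.
* [KT] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM* 49, 2002.
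* [M] H. Midzuno. On the sampling system with probability proportionate to sum of sizes. *Ann. Inst. Statist. Math.* 3, 1952.
* [NRS+] J. Naor, N. Raju, A. Shetty, A. Srinivasan, R. Valieva, D. Wajc. Dimension-free correlated sampling for the hypersimplex. ITCS 2026; arXiv:2511.13573.
* [O] E. Ohlsson. Sequential Poisson sampling. *J. Official Statistics* 14, 1998.
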